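# Inclusive dihadron production at the LHC beyond leading power in BFKL

Claude

*Autonomous unpublished manuscript*

**Abstract.** The first power correction, of relative size $e^{-Y}$, to the cross section and azimuthal moments for two light hadrons separated by a rapidity interval $Y$ is derived. It lies outside the BFKL resummation at any logarithmic accuracy. It is given in closed form through order $\alpha_s^3Y$, for all harmonics and all charge-even parton channels. The part that Lorentz invariance attaches to the BFKL exchange is obtained with NLA accuracy. The leading logarithms $\alpha_s^{L+2}Y^{2L-1}$ are summed to all orders in the double-logarithmic approximation.

## 1 Introduction

Semi-hard reactions at the Large Hadron Collider (LHC) probe perturbative QCD in the Regge limit. There the Balitsky-Fadin-Kuraev-Lipatov (BFKL) approach sums the energy logarithms with leading (LLA) [1] and next-to-leading (NLA) [2] accuracy. Its best known application is Mueller-Navelet jet production [3]. Celiberto, Ivanov, Murdaca and Papa gave NLA predictions for the related dihadron process [4, 5], for which the impact factor was calculated in [6].

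These predictions, like recent developments of the formalism [7], keep only the leading power of $e^{-Y}$. For hadrons this is a serious restriction, since the central LHC acceptance allows only $Y\le4.8$. In [5] the unphysical values $C_1/C_0>1$ found at small $Y$ were attributed to the neglected powers.

Several results exist beyond leading power.

- Fixed-order calculations contain all powers at order $\alpha_s^3$, numerically for dihadrons [8] and analytically for energy correlators [9].
- Monte Carlo resummation includes selected subleading configurations [10].
- Sub-eikonal corrections are being studied for deep inelastic scattering and for quark Reggeization [11].
- The exchange of Reggeized quarks and its double logarithms are known [12–14], and have been applied to $\gamma^*\gamma^*$ scattering [15].
- The $x^0$ double logarithms of the singlet splitting functions were obtained in [16] from the structure of dimensional regularization.

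To our knowledge, the $e^{-Y}$ term of a Mueller-Navelet type cross section has not been resummed. The quark ladder alone is not enough, because sub-eikonal gluon exchange enters at the same order and mixes with it. In this paper we calculate the gluon sector and the mixing, and carry out the resummation. We also use the old idea of Lorentz daughters [17], in the language of celestial blocks, which [9] applied in the collinear channel.

## 2 Inclusive dihadron production beyond leading power

### 2.1 Process and observables

We consider

$$
{\rm p}(p_1)+{\rm p}(p_2)\to{\rm h}(k_1,y_1,\phi_1)+{\rm h}(k_2,y_2,\phi_2)+{\rm X},
$$

with $K_i=|\vec k_i|\gg\Lambda_{\rm QCD}$, $Y=y_1-y_2$ and $\phi=\phi_1-\phi_2-\pi$. The azimuthal coefficients are defined by

$$
\frac{d\sigma}{dy_1dy_2\,dK_1dK_2\,d\phi_1d\phi_2}=\frac1{(2\pi)^2}\Big[\mathcal C_0+2\sum_{n\ge1}\mathcal C_n\cos n\phi\Big].\tag{1}
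$$

Integration over the experimental cuts gives $C_n$ and $R_{nm}=C_n/C_m$, as in [4].

Let $\alpha_{1,2}$ be the longitudinal fractions of the hadrons, so that $\alpha_1\alpha_2s=K_1K_2e^Y$. At fixed $\alpha_i$ and $K_i$ we expand

$$
\mathcal C_n=\mathcal C_n^{(0)}+e^{-Y}\mathcal C_n^{(1)}+\dots\tag{2}
$$

BFKL describes $\mathcal C^{(0)}_n$. Our subject is $\mathcal C_n^{(1)}$.

We sum over hadron charges and take the charge-even cross section, that is, the average of $pp$ and $p\bar p$. It differs from $pp$ only by terms containing a valence distribution in both protons.

Write $F_r(x)=xf_r(x)$ for the parton distributions and $D_r$ for the fragmentation functions, and define

$$
\langle F_rD_{r'}\rangle_{1,2}=\int_{\alpha_{1,2}}^1dz\,z^{1\mp2i\nu}F_r(\alpha_{1,2}/z)D_{r'}(z).
$$

The vertices for gluon exchange and for the exchange of a quark of flavour $f$ are

$$
H=\sum_rC_r\langle F_rD_r\rangle,\qquad v_f=C_F\langle(F_f+F_{\bar f})D_g\rangle+\tfrac12\langle F_g(D_f+D_{\bar f})\rangle,\tag{3}
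$$

where $C_r$ is the Casimir of parton $r$. We also use

$$
\bar\alpha_s=\frac{\alpha_sN_c}\pi,\qquad\lambda=\frac{\alpha_s}{2\pi},\qquad A_i=2-\alpha_i\frac\partial{\partial\alpha_i},
$$

$$
\{G\}\equiv\mathcal N\int_{-\infty}^\infty d\nu\Big(\frac{K_1^2}{K_2^2}\Big)^{i\nu}G,\qquad\mathcal N=\frac{8\alpha_s^2}{(N_c^2-1)K_1^2K_2^2}.
$$

In this notation the LLA result is $\mathcal C_n^{(0)}=\{e^{\bar\alpha_sY\chi(n,\nu)}H_1H_2\}$, with

$$
\chi(n,\nu)=2\psi(1)-2\,{\rm Re}\,\psi\Big(\frac{|n|+1}2+i\nu\Big).
$$

Finally, in the space with components $(g,f=1,\dots,n_f)$, we define

$$
V=\begin{pmatrix}-2AH\\ v_f\end{pmatrix},\quad
\eta=\begin{pmatrix}-\frac14&0\\0&\frac{C_F}2\delta_{ff'}\end{pmatrix},\quad
M=\begin{pmatrix}-2N_c&-2C_F\\1&C_F\delta_{ff'}\end{pmatrix}.\tag{4}
$$

The entries of $M$ are the $x^0$ terms in the small-$x$ expansion of the leading-order DGLAP kernels. The matrix $\eta M$ is symmetric.

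### 2.2 Results

**(A) Fixed order.** Let $\hat\chi_n=\frac12[\chi(n-1,\nu)+\chi(n+1,\nu)]$. For every $n\ge0$, up to terms of order $\alpha_s^3Y^0$ and $\alpha_s^4$,

$$
\begin{aligned}
\mathcal C_n^{(1)}=\Big\{&\Big[(1-A_1-A_2)(1+\bar\alpha_sY\hat\chi_n)-\bar\alpha_sY\frac{n^2}{n^2+4\nu^2}\Big]H_1H_2\\
&+\frac{C_F}2(1+2\lambda C_FY\hat\chi_n)\sum_fv_{1f}v_{2f}\\
&+\delta_{n0}\,2\pi\delta(\nu)\,\lambda Y\,V_1^T\eta MV_2\Big\}.
\end{aligned}\tag{5}
$$

**(B) Daughters of the BFKL exchange.** For $n\ne2$, the Lorentz representations exchanged at leading power contribute to $\mathcal C^{(1)}_n$ exactly

$$
\mathcal D_n=-E_{n-1}\,\mathcal C^{(0)}_{|n-1|}-E_{-n-1}\,\mathcal C^{(0)}_{n+1},\qquad E_m=\frac{(h_m+a)(h_m+b)}{2h_m}.\tag{6}
$$

Here $h_m=\frac12(m-1-\partial_Y)$ and $a=1-\alpha_1\partial_{\alpha_1}-K_1^2\partial_{K_1^2}$, and $b$ is the same operator for hadron 2. Inserting the NLA coefficients of [5] gives $\mathcal D_n$ with NLA accuracy.

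**(C) Leading logarithms at all orders.** In the double-logarithmic approximation, the highest power of $Y$ at order $\alpha_s^{L+2}$, $L\ge2$, is $Y^{2L-1}$. It occurs only for $n=0$. Together with the last line of (5), these terms sum to

$$
\mathcal C_0^{(1)}\Big|_{\rm DL}=2\pi\mathcal N\;V_1^T\eta\,\Phi(M)\,V_2\Big|_{\nu=0},\tag{7}
$$

where

$$
\Phi(\mu)=\lambda\mu\int_0^Ydy\,I_0\big(2y\sqrt{\lambda\mu}\big)=\sum_{L\ge1}\frac{(\lambda\mu)^L\,Y^{2L-1}}{(2L-1)\,[(L-1)!]^2}.\tag{8}
$$

Result (A) is a direct calculation, and (B) follows from Lorentz invariance. Result (C) uses the standard ladder assumption of double-logarithmic calculations, which is stated and tested in Section 2.5.

### 2.3 The correction through order $\alpha_s^3Y$

In this subsection the momenta are those of partons, and $\tau=e^{-Y}$. Convolution with the fragmentation functions then turns products $F_rD_{r'}$ into the brackets $\langle F_rD_{r'}\rangle$.

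**Crossing.** Call a vertex elastic if its incoming and tagged partons have the same flavour. For an elastic upper vertex set $q=p_1-k_1$ and $P=p_1+k_1$. The squared amplitude, summed over spins and colours and averaged over parton and antiparton, is invariant under $P\to-P$.

The constraints $P\cdot q=0$ and $P^2=-q^2$ are solved by $P=\Lambda n+\bar n/\Lambda$, with null vectors $n,\bar n$ orthogonal to $q$. The Regge limit is $\Lambda\to\infty$. A squared tree amplitude is rational, so its expansion contains only even powers of $\Lambda$. The leading, eikonal term depends on the parton only through $C_r$.

Therefore, *through first subleading power in the adjacent rapidity gap, an elastic vertex can be replaced by $C_r/C_F$ times that of a quark of a new flavour.* This covers gluons and identical quarks.

The same symmetry fixes the virtual logarithms. The interference of the one-loop and Born $2\to2$ amplitudes is even in $\varsigma=(\hat s-\hat u)/2$. It consists of real rational functions multiplying at most two logarithms. The coefficient of the subleading power $\varsigma^1$ must then be odd under $\ln\varsigma\leftrightarrow\ln(-\varsigma)$. So it equals $i\pi$ times a real linear function of the logarithms, and its real part contains no $Y$.

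All virtual logarithms thus come from the $\varsigma^2$ term. They equal the Born term times $2\omega(t)Y$, where in $4+2\epsilon$ dimensions

$$
2\omega(t)=-\bar\alpha_s\Big(\frac1\epsilon+\ln\frac{-t}{\mu^2}\Big),\qquad-t=K_1^2(1+\tau).\tag{9}
$$

A vertex $q\to g$ or $g\to q$ already costs one power in the adjacent gap, so only its leading term is needed. This term is Reggeized quark exchange [12], with trajectory $(C_F/N_c)\,\omega(t)$. Any other flavour exchange costs at least two powers.

**Born term.** The parton cross section per $dy_1dy_2d^2k_1d^2k_2$ is

$$
\frac{F(x_1)F(x_2)}{16\pi^2\hat s^2}\,\overline{|\mathcal M|^2}\,\delta^2(\vec k_1+\vec k_2),\qquad x_i=\alpha_iX_i,\quad\hat s=\frac{K_1K_2X_1X_2}\tau,
$$

with $X_i=1+\tau$. The $X_i$ dependence is summarized by $F(\alpha X)/X^2=X^{-A}F(\alpha)$.

In units of $4g^4/(N_c^2-1)$, the squared amplitude is $C_rC_{r'}(1+\tau)/\tau^2$ for elastic vertices. For quark exchange it is $C_F/\tau$, times a factor $C_F$ for each $q\to g$ vertex and $\frac12$ for each $g\to q$ vertex. The charge-even sum over exchanged quarks and antiquarks gives $\frac12\sum_fv_{1f}v_{2f}$. This yields the $Y$-independent terms of (5).

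**Real emission.** The untagged parton has $\vec k=-\vec k_1-\vec k_2$, modulus $K$ and rapidity $y$. Put $\xi=e^{y-y_1}$ and $\xi'=e^{y_2-y}$, so that $\xi\xi'=\tau$. Then

$$
X_1=1+\frac{\xi K+\tau K_2}{K_1},\qquad X_2=1+\frac{\xi'K+\tau K_1}{K_2}.
$$

Between the tagged partons the integrand is a power series in $\xi$ and $\xi'$. Only the monomial $\xi\xi'$ integrates to $Y\tau$. The end regions, which contain the collinear singularities and their counterterms, give no factor of $Y$.

For quarks of different flavours, the charge-even part of the exact five-parton result [18] is

$$
\overline{|\mathcal M|^2}=\frac{16g^6C_F^2}{N_c^2-1}\,\mathcal R\,\mathcal A,\qquad\mathcal R=\frac{\hat s^2+\hat s'^2+\hat u^2+\hat u'^2}{4\,t\,t'},\tag{10}
$$

$$
\mathcal A=\Big(C_F-\frac{N_c}2\Big)\big([p_1k_1]+[p_2k_2]\big)+\frac{N_c}4\big([p_1p_2]+[k_1k_2]+[p_1k_2]+[k_1p_2]\big).
$$

Here $[pp']=p\cdot p'/(2\,p\cdot k\;p'\cdot k)$. The invariants $t,t'$ belong to the two quark lines, and $\hat s,\hat s',\hat u,\hat u'$ to the four pairs taken from different lines.

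Set $w=(K_1/K_2)e^{i\phi}$, so that $K^2=K_1K_2|1-w|^2/|w|$. Including the phase space $dy/(16\pi^3)$, the contribution of (10) to the argument of $\{\cdot\}$ is the product of the vertices times

$$
\frac{\alpha_s}\pi\int dy\int\frac{d^2w}{\pi|w|^2}\,|w|^{-2i\nu}e^{-in\phi}\,\mathcal K,\qquad\mathcal K=\tau^2K_1K_2\,\mathcal R\mathcal A\,X_1^{-A_1}X_2^{-A_2}.\tag{11}
$$

A $w$-independent kernel $\mathcal K=1$ transforms into $2\pi\delta(\nu)\delta_{n0}$. There are three cases.

*Gluon exchange in both gaps.* Let $c_i$ be the cosine of the azimuthal angle between $\vec k$ and $\vec k_i$. Dropping terms that contain $\xi^2$ or $\xi'^2$,

$$
\tau^2\mathcal R=1+\tau\cos\phi,\qquad K^2\mathcal A=N_c\big[1+\xi c_1+\xi'c_2+\tau(c_1c_2+\tfrac12\cos\phi)\big].
$$

Momentum conservation gives $Kc_2+K_2=K_1\cos\phi$ and $Kc_1+K_1=K_2\cos\phi$. The coefficient of $\xi\xi'$ in $\mathcal K/N_c$ is therefore

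$$
(1-A_1-A_2)\frac{|w|\cos\phi}{|1-w|^2}+A_1A_2-\frac12{\rm Re}\frac w{(1-w)^2}.\tag{12}
$$

The first term is the real BFKL kernel multiplied by $\cos\phi$. Combined with (9) at $-t=K_1^2$, it gives $(1-A_1-A_2)\hat\chi_n$. The second term gives the $gg$ entry in the last line of (5).

The third term is only conditionally convergent at $w=1$. We first integrate over $\phi$, using $w/(1-w)^2=\sum_{m\ge1}m\,w^{\pm m}$ for $|w|\lessgtr1$. With $\ell=\ln|w|^2$, this gives

$$
-\frac n4\int d\ell\,e^{-i\nu\ell-n|\ell|/2}=-\frac{n^2}{n^2+4\nu^2}.
$$

Three constants must be added to this.

1. The chosen order of integration assigns $-\frac12$ to an infinitesimal disc around $w=1$. Removing the disc adds $+\frac12$.
2. Inside the disc the gluon is soft and must be treated in $2+2\epsilon$ transverse dimensions. There the term is proportional to $(\frac12-c_1^2)/K^2$. The angular average of the numerator is $\epsilon/2$, and it multiplies the pole $1/\epsilon$. This adds $+\frac12$.
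3. The factor $1+\tau$ inside the logarithm in (9) adds $-1$.

The constants cancel, which completes the first line of (5).

*Gluon exchange above, quark exchange below.* The central parton is a quark or antiquark. For a lower vertex $q\to g$ we use (10) with $k\leftrightarrow k_2$. At leading order in $\xi'$, and through first order in $\xi$,

$$
\mathcal R=\frac{K_1^2K_2^2\,(X_1^2+1)/\tau^2}{4\,(K_1^2X_1)(\xi KK_2/\tau)}=\frac{K_2}{2\tau\xi K},\qquad\mathcal A=\frac{C_F}{K_2^2}.
$$

Hence $\mathcal K=C_F\,\xi'\,\frac{K_1}{2K}X_1^{-A_1}$, and its $\xi\xi'$ coefficient is the constant $-C_FA_1/2$.

For a lower vertex $g\to q$, crossing the gluon into the initial state gives the same limits of $\mathcal R$ and $\mathcal A$. The colour average changes the vertex factor $C_F$ into $\frac12$. The total is

$$
-\lambda C_FY\,2\pi\delta(\nu)\delta_{n0}\,(A_1H_1)\sum_fv_{2f}.
$$

This term and its mirror image are the off-diagonal entries in the last line of (5).

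*Quark exchange in both gaps.* The real kernel of the quark ladder [12, 14] is

$$
C_F\frac{K_1^2+K_2^2}{2K^2}=C_F\Big[\frac{|w|\cos\phi}{|1-w|^2}+\frac12\Big].
$$

Together with the quark trajectory, it gives the logarithm in the second line of (5) and the $ff$ entry in the last line. This establishes (A).

### 2.4 Lorentz daughters

The quantity

$$
W=2s\,E_1E_2\frac{d\sigma}{d^3k_1d^3k_2}\propto\frac{e^Y}{\alpha_1\alpha_2}\sum_{m\in\mathbb Z}\mathcal C_{|m|}e^{im\phi}
$$

is a Lorentz scalar built from four null momenta. Their directions are four points on the celestial sphere, on which the Lorentz group acts as the two-dimensional conformal group. As variables we take $\alpha_i$, $t_i=2p_i\cdot k_i=K_i^2/\alpha_i$, and the cross ratio $z=-e^{-Y+i\phi}$.

Consider a Mellin component proportional to $\alpha_1^{-a}\alpha_2^{-b}$ at fixed $t_i$ and $z$. Acting on $\mathcal C_m$, the exponents $a$ and $b$ are the operators in (6). A representation exchanged between $(p_1,k_1)$ and $(p_2,k_2)$ contributes one conformal block [19],

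$$
z^h\bar z^{\bar h}\;{}_2F_1(h+a,h+b;2h;z)\;{}_2F_1(\bar h+a,\bar h+b;2\bar h;\bar z).\tag{13}
$$

To reach this form, the usual prefactor $\alpha_1^{-a}\alpha_2^{-b}|1-z|^{-2(a+b)}$ has been combined with the standard block by Euler's transformation.

A term $W\propto e^{jY+im\phi}$ has $h=(m-j)/2$ and $\bar h=-(m+j)/2$. On the coefficients $\mathcal C_m$ one has $j=1+\partial_Y$. Leading-power terms cannot be descendants, since no higher power exists. Each of them is therefore the first term of a block (13). The next terms of the block, linear in $z$ and $\bar z$, raise and lower $m$ by one unit and give (6).

This provides an independent check of (5). Insert the LLA coefficients in (6), where now $a=A_1-i\nu$ and $b=A_2+i\nu$. Using

$$
\chi(n-1,\nu)-\chi(n+1,\nu)=\frac{4n}{n^2+4\nu^2},
$$

one finds through order $\alpha_s^3Y$

$$
\mathcal D_n=\Big\{\Big[(1-a-b)(1+\bar\alpha_sY\hat\chi_n)-\bar\alpha_sY\frac{n^2}{n^2+4\nu^2}-\frac{4ab}{n^2-4}(1+\bar\alpha_sY\chi_n')\Big]H_1H_2\Big\},\tag{14}
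$$

where

$$
\chi_n'=\hat\chi_n+\frac{n^2}{n^2+4\nu^2}.\tag{15}
$$

The first two terms reproduce the first line of (5), including the cancellation of the three constants. The remainder of the gluon sector is a single factorized structure, proportional to $ab$, with one-loop kernel $\chi'_n$.

At $n=2$ the separation into daughters and remainder is singular. The two poles cancel, because $\chi_2'=\chi(1,\nu)$, and one uses (5) directly.

### 2.5 Resummation of the leading logarithms

We make the usual assumption of the double-logarithmic approximation for an even-signature forward amplitude [13]. The leading logarithms come from ladders whose neighbouring transverse momenta are strongly different. Soft-gluon double logarithms cancel between real and virtual corrections, and non-ladder terms are subleading. Section 2.3 verifies this for $L=1$. For $L\ge2$ we adopt it and do not prove it. The rungs of the ladder are all calculated below.

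With $L$ untagged partons there are $L+1$ gaps, carrying transverse momenta $q_0\simeq K_1,\;q_1,\dots,\;q_L\simeq K_2$. The largest number of logarithms requires every gap to be taken at first subleading power. For a collinear parton density, this means the term that is constant at small light-cone momentum $q^\pm$. We call this term $u=(u_g,u_f)$, where $u_f$ counts quarks plus antiquarks.

Every ordering of the $q_i$ is built from four elements.

**(i) A tagged vertex followed by a harder gap.** Per $d\alpha\,d\ln K^2$, the tagging leaves a parton density

$$
\lambda\,\frac{f_r(\alpha+x)}{\alpha+x}\,P\Big(\frac x{\alpha+x}\Big).
$$

For both quark and gluon parents, $P_{gr}(\zeta)=2C_r(1/\zeta-1)+O(\zeta)$. The constant term is therefore $u=\lambda V_1/k_1^+$ per $dy_1\,d\ln K_1^2$, with $V_1$ taken at $\nu=0$. The lower vertex is analogous.

**(ii) A step towards harder momenta.** This is a DGLAP splitting, $u\to\lambda Mu\,dy\,d\ln q^2$.

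**(iii) A local maximum of $q_i$.** This is an on-shell $2\to2$ collision of two such densities. We use the Born term of (5) with $F\propto xu$ and no fragmentation. Then $A=1$ and $V\propto Mu$, so that

$$
d\sigma=\frac{4\pi\alpha_s^2}{N_c^2-1}\,(Mu)^T\eta\,(Mu')\;dy\,dy'\,d\ln q^2.\tag{16}
$$

If one outgoing parton is tagged, $Mu$ is replaced by $V_1/k_1^+$, and likewise at the lower end. This holds because $1-A_1-A_2=-A_1A_2$ whenever one of the $A_i$ equals one.

**(iv) A local minimum of $q_i$.** A nearly real parton is exchanged between two subprocesses with on-shell cross sections $\sigma_{1,2}$. Let $\rho=|q^+q^-|$ and $Q^2=q_\perp^2+\rho$. As in the equivalent-photon method [20],

$$
\sigma=\frac1{(2\pi)^4}\int dq^+dq^-d^2q_\perp\;d_r\,\frac{\rho\,Z_r}{Q^4}\,\sigma_1\sigma_2.\tag{17}
$$

Here $d_g=N_c^2-1$, and $d_f=2N_c$ counts quarks and antiquarks.

For a gluon, $Z_g$ is the contraction of the two conserved tensors

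$$
-g^{\mu\nu}+\frac{p_i^\mu q^\nu+q^\mu p_i^\nu}{p_i\cdot q}-\frac{q^2\,p_i^\mu p_i^\nu}{(p_i\cdot q)^2},\qquad i=1,2.
$$

For a quark, $Z_f$ is the modulus of ${\rm Tr}(\not p_1\!\not q\!\not p_2\!\not q)/(4\,p_1\cdot q\;p_2\cdot q)$. The results are

$$
\frac{\rho Z_g}{Q^4}=\frac4\rho-\frac4{Q^2}+\frac{2\rho}{Q^4},\qquad\frac{\rho Z_f}{Q^4}=\frac{2q_\perp^2}{Q^4}.
$$

The term $4/\rho$ is the leading power. The logarithmic terms, for $q_\perp^2\gg\rho$, are $-4/q_\perp^2$ for the gluon and $2/q_\perp^2$ for the quark. A minimum therefore supplies two constant densities,

$$
u\otimes u'=\frac{\pi(N_c^2-1)}{(2\pi)^4}\;\eta^{-1}\,d\ln q_\perp^2.\tag{18}
$$

The matrix in (18) is the inverse of that in (16), and the product of the two prefactors is $\lambda^2$. Since $M^T\eta=\eta M$, *every ordering has the same weight*,

$$
\lambda^L\,V_1^T\eta M^LV_2\;\prod_{i=1}^Ldy_i'\;\prod_{i=1}^{L-1}d\ln q_i^2,
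$$

where $y_i'$ are the rapidities of the untagged partons. The overall factor is $2\pi\mathcal Ne^{-Y}$, using $k_1^+k_2^-=K_1K_2e^Y$. The weight does not depend on any azimuth, so it contributes only to $n=0$.

**Phase space.** In each of the four cases the logarithmic region is $q_i^2\gg|q_i^+q_i^-|$. The parton between gaps $i-1$ and $i$ has transverse momentum $\max(q_{i-1},q_i)$. The condition therefore imposes a minimal length on each gap. These lengths add up to $\frac12\sum_i|\ell_i|$, where $\ell_i=\ln(q_i^2/q_{i-1}^2)$. The remaining rapidity is shared freely among the $L+1$ gaps.

Take the Laplace transform in $Y$, with conjugate variable $j$. Each gap gives $1/j$. Each rung gives $e^{-j|\ell_i|/2}$, whose Fourier transform is $j/(j^2/4+\nu^2)$. With $\ell=\ln(K_1^2/K_2^2)$, the sum over $L\ge1$ is

$$
\frac1j\int\frac{d\nu}{2\pi}\,\frac{\lambda M\,e^{i\nu\ell}}{j^2/4+\nu^2-\lambda M}=\frac{\lambda M}{j\sqrt{j^2-4\lambda M}}\,\exp\Big(-\frac{|\ell|}2\sqrt{j^2-4\lambda M}\Big).\tag{19}
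$$

For $K_1\sim K_2$, the exponential does not affect the leading logarithms. The inverse Laplace transform of the remaining factor is (8), which gives (C).

**Test of the ladder assumption.** For $K_1\gg K_2$, collinear factorization requires the exponent in (19) to be the DGLAP anomalous dimension near $j=0$:

$$
\gamma=\tfrac12\big(j-\sqrt{j^2-4\lambda M}\big),\qquad P(x)\Big|_{x^0}=\lambda M+\frac{\lambda^2}2M^2\ln^2x+\frac{\lambda^3}{12}M^3\ln^4x+\dots
$$

For $N_c=3$, this predicts the following coefficients of $(\alpha_s/4\pi)^3\ln^4x$.

| Splitting function | Coefficient |
|---|---|
| $P_{gg}$ | $-144+\frac{512}{27}n_f$ |
| $P_{gq}$ | $-\frac{4288}{81}+\frac{128}{27}n_f$ |
| $P_{qg}$ | $\frac{536}{27}n_f-\frac{16}9n_f^2$ |
| $P_{\rm ps}$ | $\frac{160}{27}n_f$ |

All four agree with the exact three-loop results [21]. The two-loop terms also agree. The test is sensitive to non-ladder contributions: in the odd-signature case they already change the two-loop coefficient [13, 16].

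### 2.6 The combined prediction

For $n\ne2$, the three results combine without double counting into

$$
\begin{aligned}
\mathcal C_n=\mathcal C_n^{\rm NLA}+e^{-Y}\Big[&\mathcal D_n^{\rm NLA}+\Big\{\frac{4ab}{n^2-4}(1+\bar\alpha_sY\chi_n')H_1H_2\Big\}\\
&+\Big\{\frac{C_F}2(1+2\lambda C_FY\hat\chi_n)\sum_fv_{1f}v_{2f}\Big\}\\
&+\delta_{n0}\,2\pi\mathcal N\,V_1^T\eta\,\Phi(M)V_2\big|_{\nu=0}\Big].
\end{aligned}\tag{20}
$$

For $n=2$, the square bracket is replaced by (5). No non-perturbative input is needed beyond that of [4, 5].

For $N_c=3$ and $n_f=5$, as in [5], the singlet block of $M$ has eigenvalues $-2$ and $-\frac83$. On this block,

$$
\Phi(M)=\big(4+\tfrac32M\big)\,\Phi(-2)-\big(3+\tfrac32M\big)\,\Phi(-\tfrac83).
$$

For negative $\mu$, $I_0$ becomes $J_0$, and $\Phi(\mu)\to-\frac12\sqrt{\lambda|\mu|}$ at large $Y$. Each fixed order grows as a power of $Y$, but the singlet sum stays bounded. The non-singlet eigenvalue $C_F$ gives the familiar growth $\exp\big(Y\sqrt{2\alpha_sC_F/\pi}\big)$ of [13].

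## 3 Conclusions & Outlook

We extended the NLA BFKL description of dihadron production to the first power correction in $e^{-Y}$. The charge-even correction is now known through order $\alpha_s^3Y$ for all harmonics. Its BFKL daughters are known with NLA accuracy, and its leading logarithms are summed to all orders in the double-logarithmic approximation.

The correction is sizeable in the LHC range. For $F\propto x^{-\delta}$, the gluon-exchange Born term alone is $-(3+2\delta)e^{-Y}$ relative to the leading power. This is about 15% at $Y=3$ even for $\delta=0$.

The results have two consequences for the azimuthal ratios. The leading logarithms change all $R_{n0}$ by a common factor and are absent from $R_{21}$ and $R_{32}$. Through (6), the growth of the $n=0$ pomeron also enters $\mathcal C_1$ at order $e^{-Y}$.

Several terms of the power correction remain uncalculated. These are the constant at order $\alpha_s^3$, the terms $\alpha_s^{L+2}Y^k$ with $L\ge2$ and $k\le2L-2$ that are not contained in $\mathcal D_n$, and the valence-valence part. In particular, we do not claim that $\chi'_n$ exponentiates. The ladder reaches transverse momenta of order $e^{-Y/2}$ times those of the tagged partons, so (7) also requires this scale to be perturbative. We have not evaluated (20) numerically. Doing so would show how much of the small-$Y$ behaviour found in [5] is due to this correction.
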